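# Exact conditions for Perfect Learning and sharp learning curves in learning from stochastic examples by Ising perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica theory classifies the learning curves of Ising perceptrons by an exponent $\delta$ that describes the noise near the decision boundary, and predicts Perfect Learning for $\delta<1/2$. We prove this classification and go beyond it. For an arbitrary odd monotone noise function, we obtain a necessary and sufficient condition for Perfect Learning by the Gibbs and minimum-error algorithms. For $\delta\ge1/2$ we determine the amplitudes of the learning curves, which differ from those stated earlier, and the sharp number of examples needed to identify the teacher. We also give the condition for Perfect Learning by an arbitrary algorithm, for noise bounded away from zero. It includes $\delta=1/2$, where Gibbs learning fails, and it is attained in nearly linear time.

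## 1. Introduction

A perceptron with $N$ Ising weights can identify its teacher from $p=\alpha N$ examples with $\alpha$ finite. This phenomenon, the Perfect Learning (PL), was found for noiseless examples in [2, 3]. For stochastic examples, its existence depends on the noise near the decision boundary.

Uezu [1], expanding an earlier letter, considered teachers whose mean output behaves as $a\,\mathrm{sgn}(u)|u|^\delta$ at small field $u$. Using the one-step replica symmetry breaking (1RSB) ansatz, he predicted the PL for $\delta<1/2$. He also predicted that the excess generalization error decays exponentially for $\delta=1/2$, and as $(\ln\alpha/\alpha)^{(1+\delta)/(2\delta-1)}$ for $\delta>1/2$.

The annealed theory of Seung [4] gives the same boundary, but only bounds the error from above. The rigorous bounds of [5, 6] for error minimization are also upper bounds. The Bayes-optimal learner at fixed $\alpha$ was solved in [7], but counting errors is in general not Bayes-optimal. Variational formulas and bounds for perceptron free energies were obtained recently [8–10]. These concern fixed $\alpha$ and resolve energies of order $N$, so they do not detect finitely many wrong weights. We know of no earlier proof that error minimization fails to reach the PL for $\delta\ge1/2$.

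In this paper we find the exact conditions for the PL and the exact asymptotic learning curves, without replicas. The model is defined in §2. In §3 we estimate the minimum energy at a given distance from the teacher. The condition for the PL is derived in §4 and the learning curves in §5. Arbitrary algorithms are treated in §6, and §7 contains a summary and discussion.

## 2. Formulation

Let $w^o\in\{\pm1\}^N$ be the teacher. The inputs $x^\mu$, $\mu=1,\dots,p$, are independent standard Gaussian vectors. Appendix D shows that §§3–5 also hold for the spherical inputs of [1]. The outputs $r_\mu=\pm1$ are drawn independently with mean $P(u^o_\mu)$, where $u^o_\mu=x^\mu\cdot w^o/\sqrt N$. The function $P$ is odd, non-decreasing and not identically zero, with $|P|\le1$.

The energy of a student $w\in\{\pm1\}^N$ is its number of errors,
$$E[w]=\sum_\mu\Theta(-r_\mu u_\mu),\qquad u_\mu=x^\mu\cdot w/\sqrt N .$$
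The Gibbs algorithm draws $w$ with probability proportional to $e^{-\beta E[w]}$, with $0<\beta<\infty$ fixed. The minimum-error algorithm returns any minimizer of $E$. All results of §§3–5 hold for both.

Let $K$ be the number of wrong weights of the learner. Its overlap $R$ with the teacher satisfies $\Delta R\equiv1-R=2K/N$. We write w.h.p. for "with probability tending to 1 as $N\to\infty$", and say that the PL occurs if $K=0$ w.h.p. The ratio $\alpha$ may depend on $N$, but stays above a positive constant. Positive constants $c,C$ may change from line to line. We use $Dy=e^{-y^2/2}dy/\sqrt{2\pi}$ and $H(x)=\int_x^\infty Dy$.

Two students differing in $\rho N$ weights form the angle $\theta(\rho)=2\arcsin\sqrt\rho$. They disagree on a random input with probability $\theta(\rho)/\pi$. Polar coordinates in the plane of $w$ and $w^o$ give the excess generalization error of a student with $\rho N$ wrong weights:
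$$\Delta\epsilon_g=\Delta(\rho)\equiv\frac1\pi\int_0^{\theta(\rho)}d\phi\int_0^\infty d\xi\,\xi e^{-\xi^2/2}P(\xi\sin\phi).\tag{1}$$
This function is continuous, increasing, and positive for $\rho>0$.

In the *power-law case*, $P(u)/(au^\delta)\to1$ as $u\downarrow0$. Dominated convergence then gives, as $\rho\to0$,
$$\Delta(\rho)\simeq A\rho^\kappa,\qquad\kappa=\frac{1+\delta}2,\qquad A=\frac{2^{2+\delta}s}{(1+\delta)\sqrt{2\pi}},\qquad s=a\int_0^\infty Dy\,y^{1+\delta}.\tag{2}$$
Here $\simeq$ means that the ratio tends to 1. As in [1], we put $F_0=4^{1+\delta}s^2/(9\sqrt2)$.

## 3. Minimum energy at a given distance

Following the shell decomposition of [5], let $\mathcal S_k$ be the set of students with $k$ wrong weights. Put
$$X(w)=E[w]-E[w^o],\qquad M_k=\min_{\mathcal S_k}X,\qquad M=\min_{0\le k\le N}M_k\le0 .$$
For $1\le k\le N$ define
$$\rho=\frac kN,\quad\ell=\ln\frac e\rho,\quad v=\frac{\sqrt{2\rho}}\pi,\quad\zeta=\rho^{1/4}\sqrt{\frac\ell\alpha},\quad\omega=\sqrt{\frac{\ln(k\ell)}{k\ell}} .$$
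We have $|\mathcal S_k|\le e^{k\ell}$ and $k\ell\ge\max(k,\ln N)$. Hence $\omega\to0$ uniformly in $k$, and $\sum_k(k\ell)^{-3}\to0$.

Part of the fluctuation of $X$ is common to the whole shell. For small $\rho$, the rest has variance $pv$ to leading order. A random energy model [11] with this variance would gain the energy $N\Gamma=\sqrt{2pv\,k\ell}$, that is,
$$\Gamma(\rho)=b\sqrt{\alpha\ell}\,\rho^{3/4},\qquad b^2=2\sqrt2/\pi .\tag{3}$$
Note that $k\ell=N\Gamma\zeta/b$. The next two propositions show that this gain is correct. They are proved in Appendices A–C, and their constants do not depend on $P$.

**Proposition 1.** *There is a constant $C$, depending only on $\beta$, with the following property. Put*
$$L_k=N\{\alpha\Delta(\rho)-[1+C(\rho+\zeta+\omega)]\,\Gamma(\rho)\}.$$
*Then w.h.p. either $K=0$ or $L_K\le M$. If $M\to-\infty$ in probability, then $K\ne0$ w.h.p.*

**Proposition 2.** *Let $k=k(N)\ge1$ be deterministic, with $\zeta\le1$. Then w.h.p.*
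$$M\le M_k\le N\{\alpha\Delta(\rho)-[1-\tau-C(\sqrt\zeta+\omega)]\,\Gamma(\rho)\},$$
*where $\tau\to0$ as $\rho\to0$, uniformly in $N$ and $\alpha$. If $k$ has a divisor $m$ with $\frac12\ell^{1/3}\le m\le2\ell^{1/3}$, one can take $\tau=o(1/\ell)$.*

It is convenient to introduce
$$\Lambda(\rho)=\frac{b^2\rho^{3/2}\ell}{\Delta(\rho)^2},\qquad\text{so that}\qquad\frac{\alpha\Delta}\Gamma=\sqrt{\frac\alpha\Lambda}.\tag{4}$$
Since $M\le0$, Proposition 1 shows that w.h.p. either $K=0$ or
$$\alpha\le[1+C(\rho+\zeta+\omega)]^2\Lambda(\rho)\quad\text{at }\rho=K/N.\tag{5}$$
The factor in brackets is bounded. It tends to 1 as $\rho\to0$ and $N\to\infty$.

## 4. Perfect Learning

Define $\alpha_0=\limsup_{\rho\to0}\Lambda(\rho)\in[0,\infty]$.

**Theorem 1.** *Let $\alpha$ be fixed.*

1. *If $\alpha<\alpha_0$, there is $c>0$ such that $K\ge cN$ w.h.p.*
2. *If $\alpha'>\alpha_0$, there is $c>0$ such that, for every $\alpha\ge\alpha'$, w.h.p. either $K=0$ or $K\ge cN$.*
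3. *If $\alpha_0<\infty$, the PL occurs for all sufficiently large $\alpha$.*

*Thus the PL occurs at some finite $\alpha$ if and only if*
$$\liminf_{\Delta R\to0}\frac{\Delta\epsilon_g}{(\Delta R)^{3/4}\sqrt{\ln(1/\Delta R)}}>0.\tag{6}$$

*Proof.* (1) There are $\varepsilon>0$ and arbitrarily small $\rho$ with $\alpha\Delta(\rho)\le(1-2\varepsilon)\Gamma(\rho)$. Fix one so small that $\zeta<1$ and $\tau+C\sqrt\zeta<\varepsilon$. Proposition 2 with $k=\lfloor\rho N\rfloor$ gives $M\le-c'N$ w.h.p., for some $c'>0$. On the other hand, $L_k\ge-CN\Gamma(k/N)$ for all $k$, and $\Gamma(\rho)\to0$ as $\rho\to0$. Proposition 1 therefore gives $K\ge cN$.

(2) For $c$ small and $N$ large, the right side of (5) is below $\alpha'$ for all $\rho\le c$.

(3) If $\alpha_0<\infty$, then $\Lambda$ is bounded on $(0,1]$, so (5) is impossible for large $\alpha$. ∎

Part 2 shows that, above $\alpha_0$, the overlap cannot approach 1 continuously.

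In the power-law case, (2) gives
$$\Lambda(\rho)\simeq t_1\,\ell\,\rho^{1/2-\delta},\qquad t_1=\frac{b^2}{A^2}=\frac{(1+\delta)^2}{9F_0},\tag{7}$$
and $\Lambda\le C\ell\rho^{1/2-\delta}$ on $(0,1]$. Hence $\alpha_0=0$ for $\delta<1/2$, and $\alpha_0=\infty$ for $\delta\ge1/2$. This proves the condition predicted in [1].

The true boundary is finer than a power. If $P(u)\simeq a\sqrt u\,[\ln(1/u)]^\nu$, then $\Lambda$ is of order $\ell^{1-2\nu}$. The PL then exists exactly when $\nu\ge1/2$.

The transition point can also be located as $\delta\uparrow1/2$.

**Corollary.** *Let $P(u)=\min(au^\delta,1)$ for $u>0$, with $a$ fixed, and put $\alpha_c=1/[4eF_0(\frac12-\delta)]$. Given $\varepsilon>0$, the following holds for $\delta<1/2$ close enough to $1/2$. The PL occurs for fixed $\alpha\ge(1+\varepsilon)\alpha_c$, and fails for fixed $1\le\alpha\le(1-\varepsilon)\alpha_c$.*

*Proof.* For this family, (7) is uniform in $\delta\in[1/4,1/2]$. The maximum of $t_1\ell\rho^{1/2-\delta}$ is attained at $\ell=1/(\frac12-\delta)$, and equals $(1+o(1))\alpha_c$ as $\delta\uparrow1/2$.

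If $\alpha\ge(1+\varepsilon)\alpha_c$, then (5) forces $\ell\ge c\alpha$, so $\rho$ is small. Then (5) gives $\alpha\le(1+o(1))\alpha_c$, a contradiction. If $\alpha\le(1-\varepsilon)\alpha_c$, repeat the proof of part 1 at the maximizing $\rho$. ∎

## 5. Asymptotic behaviour of learning curves

We now take the power-law case with $\delta\ge1/2$.

### 5.1. Learning curves

Let $N$ and $\alpha$ tend to infinity together. Since all admissible sequences are covered, the results include the usual order of limits, $N\to\infty$ followed by $\alpha\to\infty$. Define
$$\rho_*=\left[\frac{\ln\alpha}{2(2\delta-1)F_0\,\alpha}\right]^{2/(2\delta-1)}\ \ (\delta>\tfrac12),\qquad\rho_*=e^{-1/3}e^{-4F_0\alpha}\ \ (\delta=\tfrac12).\tag{8}$$

**Theorem 2.** *The following limits hold in probability.*

1. *If $\delta>1/2$ and $N\rho_*\to\infty$, then $K/(N\rho_*)\to1$.*
2. *If $\delta=1/2$ and $\limsup4F_0\alpha/\ln N<1$, then $\ln(N/K)/(4F_0\alpha)\to1$.*
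3. *If $P(u)=a\sqrt u\,[1+o(1/\ln(1/u))]$ and $N\rho_*\ge(\ln N)^4$, then $K/(N\rho_*)\to1$.*

*In cases 1 and 3, therefore, $\Delta R\simeq2\rho_*$ and $\Delta\epsilon_g\simeq A\rho_*^{\kappa}$.*

*Proof.* If $K\ne0$, then (5) and (7) force $K/N\to0$. Therefore
$$\alpha\le(1+o(1))\,t_1\,\ell\,\rho^{1/2-\delta}\quad\text{at }\rho=K/N.\tag{9}$$
Each use of Proposition 2 below gives $M\le-cN\Gamma$ in a shell where $N\Gamma=bk\ell/\zeta\to\infty$. Hence $K\neq0$ w.h.p.

**(I) The case $\delta>1/2$.** By (8), $\ell(\rho_*)\rho_*^{1/2-\delta}\simeq4F_0\alpha$. Thus (9) gives $K\le CN\rho_*$, and (4) gives $\alpha\Delta(\rho_*)/\Gamma(\rho_*)\to3/(4\kappa)$.

Put $k=yN\rho_*$. Uniformly for $0<y\le C$,
$$\frac{L_k}{N\Gamma(\rho_*)}=\varphi(y)+o(1),\qquad\varphi(y)=\frac3{4\kappa}y^\kappa-y^{3/4}.$$
Here we used that $y^{3/4}\sqrt{1+\ln(1/y)/\ell(\rho_*)}\to y^{3/4}$ uniformly. Since $\kappa>3/4$, the function $\varphi$ has its unique minimum at $y=1$, and $\varphi(1)<0$.

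Proposition 2 with $k=\lceil N\rho_*\rceil$ gives $M\le N\Gamma(\rho_*)[\varphi(1)+o(1)]$. The inequality $L_K\le M$ now forces $K/(N\rho_*)\to1$.

**(II) The case $\delta=1/2$.** Put $\ell_0=4F_0\alpha=\alpha/t_1$. By (9), $\ell(K/N)\ge(1-o(1))\ell_0$.

For part 2, fix a small $\varepsilon>0$ and choose $k$ with $\ell\simeq(1+\varepsilon)\ell_0$. Then $\alpha\Delta/\Gamma\to(1+\varepsilon)^{-1/2}$, so $M\le-c_\varepsilon N\Gamma(k/N)$. Since $L_K\ge-2N\Gamma(K/N)$ and $\Gamma\propto\sqrt\ell\,e^{-3\ell/4}$, we get $\ell(K/N)\le(1+\varepsilon+o(1))\ell_0$. This proves part 2.

For part 3, split the integral (1) at $\xi=\theta^{-1/2}$. This gives $\Delta=A\rho^{3/4}[1+o(1/\ell)]$.

Consider first the shells with $\ell\ge\ell_0/2$ and $k\ge(\ln N)^2$. There $\rho+\sqrt\zeta+\omega=o(1/\ell)$ uniformly, so
$$L_k=Nb\sqrt\alpha\,\rho^{3/4}\left[\sqrt{\ell_0}-\sqrt\ell+o(\ell_0^{-1/2})\right].\tag{10}$$
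Put $y=\ell-\ell_0$ and $U=\frac12Nb\sqrt{\alpha/\ell_0}\,e^{3(1-\ell_0)/4}$. The quantity $U$ is of order $N\rho_*^{3/4}$. Concavity of the square root gives
$$L_k\ge-Ue^{-3y/4}[y+o(1)].$$

For the shells with $k<(\ln N)^2$, we use $\alpha\le C\ln N$ and $N\rho_*\ge(\ln N)^4$ to get
$$L_k\ge-CN\sqrt{\alpha\ln N}\,[(\ln N)^2/N]^{3/4}=-o(U).$$

Finally, let $k$ be the multiple of $m=\lceil\ell_0^{1/3}\rceil$ nearest to $N\rho_*$, so that $y\to4/3$. By the last statement of Proposition 2, the right side of (10) bounds $M$ from above. Hence $M\le-U[\frac43e^{-1}+o(1)]$.

The function $ye^{-3y/4}$ has its unique maximum $\frac43e^{-1}$ at $y=4/3$. So $L_K\le M$ forces $y\to4/3$ at $k=K$, which is the assertion. ∎

### 5.2. Disappearance of the last errors

For $\delta\ge1/2$, exact identification needs $\alpha$ to grow with $N$. Write $p=tN^{\delta+1/2}\ln N$. For $\delta>1/2$ and $j\ge1$, put
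$$t_j=t_1\left[\frac{j^{3/4}-(j-1)^{3/4}}{j^\kappa-(j-1)^\kappa}\right]^2 .$$
By Cauchy's mean value theorem, $t_j$ decreases strictly to 0.

**Theorem 3.** *Let $\delta\ge1/2$. If $\liminf t>t_1$, then $K=0$ w.h.p. If $\limsup t<t_1$, then $K\ne0$ w.h.p. If $\delta>1/2$ and $t\in(t_{j+1},t_j)$ is fixed, then $K=j$ w.h.p.*

*Proof.* The right side of (9) is at most $(1+o(1))t_1N^{\delta-1/2}\ln N$, because $\rho\ge1/N$. This proves the first statement.

For bounded $t$ and fixed $k\ge1$, both $L_k$ and the bound of Proposition 2 equal
$$N\Gamma(1/N)\left[\sqrt{t/t_1}\,k^\kappa-k^{3/4}+o(1)\right].\tag{11}$$
Taking $k=1$ gives $M\to-\infty$ when $\limsup t<t_1$, which proves the second statement.

For $\delta>1/2$ and fixed $t$, (9) shows that $K$ is bounded. The leading term in (11) decreases from $k-1$ to $k$ exactly when $t<t_k$. Its unique minimizer is therefore $j$, and Proposition 1 gives $K=j$. ∎

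## 6. Perfect Learning by other algorithms

We now allow any learner that knows $P$. Expand $P=\sum_{n\ge1}c_nh_n$ in orthonormal Hermite polynomials, and note that $c_1>0$. For $0\le t<1$ define
$$\mathcal I(t)=\sum_{n\ge1}nc_n^2t^{n-1}=\iint\phi_t(x,y)\,dP(x)\,dP(y),\tag{12}$$
where $\phi_t$ is the standard bivariate normal density with correlation $t$. Both expressions are the $t$-derivative of $\mathbb E\,P(u)P(u')$ for $(u,u')$ with density $\phi_t$.

The function $\mathcal I$ is non-decreasing and at least $c_1^2$. It plays the role of a smoothed Fisher information. Related integrals appear in the state evolution of [7] and in the freezing criterion of [12]. The condition that replaces (6) is
$$\liminf_{t\to1}\frac{\mathcal I(t)}{\ln[1/(1-t)]}>0.\tag{13}$$

**Theorem 4.**

1. *For $\alpha\ge32/c_1^2$, the algorithm below achieves $K/N\le e^{1-c_1^2\alpha/192}$ w.h.p. If (13) holds, it achieves the PL for all sufficiently large fixed $\alpha$.*
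2. *Suppose that (13) fails, $\sup P<1$, and the teacher is uniformly random. For every fixed $\alpha$ and $\varepsilon>0$ there is $\rho'>0$ such that every learner has $\limsup_N\Pr(K\le\rho'N)\le\varepsilon$.*

### 6.1. The algorithm

For $0<R<1$ put
$$\psi_R(u)=\frac1{\sqrt{1-R^2}}\int Dz\,z\,P(Ru+\sqrt{1-R^2}\,z)=\sum_{n\ge1}\sqrt n\,c_nR^{n-1}h_{n-1}(u).$$
Then $|\psi_R|\le(1-R^2)^{-1/2}$ and $\int Du\,\psi_R\psi_{R'}=\mathcal I(RR')$.

Start from the clipped Hebb vector $w=\mathrm{sgn}\sum_\mu r_\mu x^\mu$ and $k=\lfloor N/4\rfloor$. Repeat the following steps.

1. Stop if $k=0$. Otherwise put $R_k=1-2k/N$ and $I=\mathcal I(R_k^2)$, and stop if $\alpha I<192\,\ell(k/N)$.
2. Compute $V=\sum_\mu r_\mu\psi_{R_k}(u_\mu)\,(x^\mu-u_\mu w/\sqrt N)$.
3. Flip every $w_i$ with $w_iV_i<-pI/(2\sqrt N)$, and replace $k$ by $\lfloor k/2\rfloor$.

There are $O(\ln N)$ passes. Each takes $O(Np)$ operations and $p$ evaluations of a one-dimensional integral. We prove that each pass contracts uniformly in $w$, an approach used for binary iterative hard thresholding in [13].

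*Proof of part 1.* Fix $w$ with at most $k$ wrong weights, so that its overlap satisfies $R\ge R_k$. The vector $x-uw/\sqrt N$ is independent of $u$, and only its component along $w^o-Rw$ affects the output. Hence
$$\mathbb EV=p\,\mathcal I(RR_k)\,(w^o-Rw)/\sqrt N .$$
Thus $w_i^o\,\mathbb EV_i\ge0$ for a correct weight, and $w^o_i\,\mathbb EV_i\ge pI/\sqrt N$ for a wrong one. Every weight that is wrong after step 3 therefore satisfies
$$w_i^o(V_i-\mathbb EV_i)\le-pI/(2\sqrt N).$$

Suppose this holds on a set $T$ of $j=\lfloor k/2\rfloor+1$ indices. Let $\mathbf n$ be the unit vector with entries $w_i^o/\sqrt j$ on $T$ and zero elsewhere. Then $\mathbf n\cdot(V-\mathbb EV)\le-\frac12pI\sqrt{j/N}$.

Each summand of $\mathbf n\cdot V$ has modulus $|\psi_{R_k}(u)||z|$, where $z$ is a centred Gaussian of variance at most 1, independent of $u$. Bernstein's inequality (A1) applies with $W=pI$, $h=\sqrt{N/(3k)}$ and $y=\alpha Ij/32$. It bounds the probability of the deviation by $e^{-\alpha Ik/64}$.

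There are at most $e^{2k\ell}$ pairs $(w,T)$. So when $\alpha I\ge192\ell$, the pass leaves at most $\lfloor k/2\rfloor$ wrong weights for all such $w$ simultaneously, except with probability $e^{-k\ell}$. The sum of these probabilities over $k$ tends to 0.

The Hebb sum has mean $pc_1w^o/\sqrt N$. Apply the same argument with $j=\lfloor N/4\rfloor+1$, $W=p$, $h=1$ and $y=\alpha c_1^2j/8$. The initial vector has more than $N/4$ errors with probability at most $2^Ne^{-\alpha c_1^2N/32}\to0$.

If the algorithm stops at $k\ge1$, then $192\,\ell(k/N)>\alpha c_1^2$, which gives the stated bound. Under (13), $\mathcal I((1-2\rho)^2)/\ell(\rho)$ is bounded below on $(0,1/4]$. For large $\alpha$ the algorithm then runs until $k=0$. ∎

### 6.2. Necessity

*Proof of part 2.* We have
$$\sqrt{1-t^2}\,\phi_t(x,y)=\frac1{2\pi}\exp\left[-\frac{(x-y)^2}{4(1-t)}-\frac{(x+y)^2}{4(1+t)}\right].$$
Let $1/2\le R\le t<1$. Where $(x+y)^2\le4/(1-R)$, this expression is at most $e$ times its value at $t=R$. Elsewhere it is at most $e^{-1/[2(1-R)]}/(2\pi)$.

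Since $dP$ is a positive measure of mass at most 2, and $\mathcal I\ge c_1^2$, we obtain $\mathcal I(t)\le C\sqrt{(1-R)/(1-t)}\,\mathcal I(R)$. For fields $u,u'$ with correlation $R$, it follows that
$$\mathbb E[P(u)-P(u')]^2=2\int_R^1\mathcal I(t)\,dt\le C(1-R)\,\mathcal I(R).\tag{14}$$

Reveal to the learner a uniformly random vector $w'$ at distance $k=\lfloor\rho N\rfloor$ from the teacher. Given $w'$, the teacher is uniform on $\binom Nk$ points.

The relative entropy between binary outputs with means $P(u)$ and $P(u')$ is at most $[P(u)-P(u')]^2/[1-(\sup P)^2]$. We compare the examples with those a teacher $w'$ would produce and use (14). The conditional mutual information between teacher and examples is then at most $C\alpha k\,\mathcal I(1-2k/N)$.

Since (13) fails, we can fix $\rho$ so that this is at most $\frac12\varepsilon N\rho\ln(1/\rho)$ for large $N$. Choose $\rho'$ with $\rho'\ell(\rho')\le\frac12\rho\ln(1/\rho)$. A Hamming ball of radius $\rho'N$ has at most $e^{N\rho'\ell(\rho')}$ points, so Fano's inequality gives
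$$\Pr(K\le\rho'N)\le\frac{\frac12\varepsilon N\rho\ln(1/\rho)+\ln2}{k\ln(N/k)-N\rho'\ell(\rho')}\le\varepsilon+o(1).\qquad∎$$

### 6.3. The power-law case

Put $h=\sqrt{1-t}$. For $x,y\in[0,1]$ with $|x-y|\le h$, we have $\phi_t(x,y)\ge c/h$. If $\delta=0$, the atom of $dP$ at the origin gives $\mathcal I(t)\ge c/h$.

If $0<\delta\le1/2$, each range $(2^ih,2^{i+1}h]$ below a fixed small constant has $dP$-mass at least $c\sqrt{2^ih}$. Cut it into $2^i$ intervals of length $h$. By the Cauchy–Schwarz inequality, the range contributes at least a constant to (12). There are of order $\ln(1/h)$ such ranges.

Hence (13) holds for all $\delta\le1/2$, including $\delta=1/2$. The logarithmic divergence at exponent $1/2$ is familiar from one-parameter estimation [14].

Conversely, $\mathcal I\le\int Du\,P'(u)^2$ when $P$ is absolutely continuous. For $P(u)=\mathrm{sgn}(u)\min(a|u|^\delta,P_\infty)$ with $0<P_\infty<1$, some algorithm therefore achieves the PL at finite $\alpha$ if and only if $\delta\le1/2$.

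## 7. Summary and Discussion

**Conditions for the PL.** The Gibbs and minimum-error algorithms achieve the PL at finite $\alpha$ exactly under condition (6). For Gaussian inputs and $\sup P<1$, some algorithm achieves it exactly under condition (13), and then a fast one does. The two conditions differ at $\delta=1/2$.

**Behaviour of learning curves.**

1. For $\delta<1/2$, the PL is reached discontinuously. For the family of the Corollary, the transition point diverges as $1/[4eF_0(\frac12-\delta)]$.
2. For $\delta=1/2$, under the hypothesis of Theorem 2(3), $\Delta\epsilon_g\simeq Ae^{-1/4}e^{-3F_0\alpha}$.
3. For $\delta>1/2$,
$$\Delta\epsilon_g\simeq A\left[\frac{\ln\alpha}{2(2\delta-1)F_0\,\alpha}\right]^{\frac{1+\delta}{2\delta-1}} .$$

For $\delta\ge1/2$, the teacher is identified at $p\simeq t_1N^{\delta+1/2}\ln N$. For $\delta>1/2$, the last errors disappear one at a time, at the points $t_j$.

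The exponents agree with [1], but the amplitudes do not. The formulas for $\Delta R$ stated there lack the factor $[2(2\delta-1)F_0]^{-2/(2\delta-1)}$ for $\delta>1/2$, and the factor $e^{-1/3}$ for $\delta=1/2$. This is not a failure of the 1RSB ansatz. Both factors follow from the saddle point equations of [1] if one keeps the constants dropped in solving them. For $\delta=1/2$, this means writing the zero-entropy condition as $\hat R=3\hat q-\frac12$.

For the example $P=1-2H$ of [1], we find $\Delta R\simeq\frac{81\pi^2}{64}(\ln\alpha/\alpha)^2$, in place of $2(\ln\alpha/\alpha)^2$. Exact identification occurs at $\alpha\simeq\frac\pi{\sqrt2}\sqrt N\ln N$. This is consistent with the growth of the apparent transition point with $N$ seen in the enumerations of [1].

Seung's classification [4], as applied in [1], gives the power $\alpha^{-(1+\delta)/(2\delta-1)}$. Theorem 2 shows that this power is exact and that the logarithm cannot be removed. The slow decay is a property of error counting, since the algorithm of §6 has an exponentially decaying error for every $P$.

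We have not determined the transition point at a fixed $\delta<1/2$, nor whether the 1RSB solution is exact at finite $\alpha$. The constants in §6 are not optimized.

## Appendix A. Proof of Proposition 1

We use Bernstein's inequality in the following form [15, Theorem 2.10]. Let $Y_\mu$ be independent, with $\sum\mathbb E|Y_\mu|^n\le\frac12n!\,Wh^{n-2}$ for all integers $n\ge2$. Then
$$\Pr\Big\{\sum(Y_\mu-\mathbb EY_\mu)\le-\sqrt{2Wy}-hy\Big\}\le e^{-y}.\tag{A1}$$

By symmetry, take $w^o=(1,\dots,1)$. Write $X=\sum_\mu f_\mu$, where $f_\mu(w)=\Theta(-r_\mu u_\mu)-\Theta(-r_\mu u_\mu^o)$. For a given example, the values $f(w)$ lie all in $\{0,1\}$ or all in $\{-1,0\}$. On $\mathcal S_k$ we have $\mathbb Ef=\Delta(\rho)$ and $\mathbb Ef^2=\theta(\rho)/\pi\le\sqrt\rho$.

Let $\bar f$ be the average of $f$ over $\mathcal S_k$. Then $f(w)-\bar f$ is centred and bounded by 1. By permutation symmetry, its variance is the same for all $w\in\mathcal S_k$. The variance therefore equals half the average of $\mathbb E[f(w)-f(w')]^2$ over pairs in the shell. Two such students differ in at most $2k$ weights, so
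$$\mathbb E[f(w)-\bar f]^2\le\frac{\theta(\min(2\rho,1))}{2\pi}\le v(1+C\rho).$$

Apply (A1) to $\sum_\mu(f_\mu(w)-\bar f_\mu)$ with $y=k\ell+3\ln(k\ell)$, for each $w\in\mathcal S_k$. Apply it also to $\sum_\mu\bar f_\mu$, with $W=p\sqrt\rho$ and $y=3\ln(k\ell)$. In both cases $h=1$. Except with probability $2\sum_k(k\ell)^{-3}\to0$, we obtain for all $k\ge1$
$$M_k\ge N\{\alpha\Delta-[1+C(\rho+\zeta+\omega)]\Gamma\}.\tag{A2}$$
For the minimum-error algorithm, $M_K=M$, and both assertions follow.

The Gibbs probability of $\mathcal S_k$ is at most $e^{k\ell-\beta(M_k-M)}$. The shells with $k\ge1$ and $M_k-M>2k\ell/\beta$ thus have total probability at most $\sum_ke^{-k\ell}\to0$. Since $2k\ell/\beta=2N\Gamma\zeta/(b\beta)$, this allowance is absorbed by enlarging $C$ in (A2). Finally, the Gibbs probability of the teacher is at most $e^{\beta M}$. ∎

## Appendix B. Proof of Proposition 2

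We compare $X$ with a Gaussian process by exchanging one example at a time. The method combines the Lindeberg argument with the smooth-maximum proof of the Sudakov–Fernique inequality [16]. Patterns are also replaced by Gaussian fields in [10], and the division into blocks follows the idea of [17].

**The comparison process.** Let $m$ divide $k$. Choose $J=k/m$ disjoint blocks of $n=\lfloor m/\rho\rfloor$ indices. Let $\mathcal F\subset\mathcal S_k$ consist of the students with exactly $m$ wrong weights in each block.

Let $g(B)$ be a centred Gaussian process indexed by the $m$-subsets $B$ of a block, with covariance
$$\chi(q)=1-\sqrt{1-q},\qquad q=|B\cap B'|/m .$$
It exists because $\chi$ has non-negative Taylor coefficients. Take independent copies $g_1,\dots,g_J$. Put $G(w)=J^{-1/2}\sum_jg_j(B_j)$, where $B_j$ is the set of wrong weights of $w$ in block $j$.

Let $w,w'\in\mathcal F$ have block overlaps $q_j$. By $\theta(\rho)\ge2\sqrt\rho$ and concavity,
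$$\mathbb E[f(w)-f(w')]^2\ge2v\Big[\frac1J\sum_j(1-q_j)\Big]^{1/2}\ge\frac{2v}J\sum_j\sqrt{1-q_j}=v\,\mathbb E[G(w)-G(w')]^2.\tag{B1}$$

**Exchange of one example.** Let $\langle\cdot\rangle$ be any probability measure on $\mathcal F$, independent of $f$ and $G$. Put $D=\mathbb E\langle(G-\langle G\rangle)^2\rangle$, where $\mathbb E$ averages over $G$ only. Let $0<\gamma\le1$.

The second derivative of $\ln\langle e^{-\gamma f}\rangle$ in $\gamma$ is the variance of $f$ under the tilted measure. This measure has density at least $e^{-\gamma}$, so that variance is at least $e^{-\gamma}$ times the untilted one. Taylor's formula and (B1) give
$$\mathbb E\ln\langle e^{-\gamma(f-\Delta)}\rangle\ge\tfrac12\gamma^2e^{-\gamma}vD .$$

The variance of $G(w)-\langle G\rangle$ is at most 4. Jensen's inequality therefore gives
$$\mathbb E\ln\langle e^{\lambda G}\rangle\le\ln\langle\mathbb Ee^{\lambda(G-\langle G\rangle)}\rangle\le\tfrac12\lambda^2e^{2\lambda^2}D .$$
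Choose $\lambda^2=v\gamma^2e^{-3\gamma}$. Since $\lambda^2\le\gamma$, the second bound is at most the first.

Now exchange the $p$ terms $-\gamma(f_\mu-\Delta)$ successively for independent copies of $\lambda G$. At each step, take $\langle\cdot\rangle$ to be the Gibbs measure of the other $p-1$ terms. This yields
$$k\ell+\gamma\,\mathbb E(p\Delta-M_k)\ge\mathbb E\ln\sum_{\mathcal F}e^{-\gamma(X-p\Delta)}\ge\mathbb E\ln\sum_{\mathcal F}e^{\lambda\sqrt p\,G}\ge\lambda\sqrt{pJ}\;\mathbb E\max g .$$
Define $\tau\in[0,1]$ by $\mathbb E\max g=(1-\tau)\sqrt{2m\ell}$. Taking $\gamma=\sqrt\zeta$, we get
$$\mathbb EM_k\le N\{\alpha\Delta-(1-\tau-C\sqrt\zeta)\Gamma\}.\tag{B2}$$

For $m=1$, the process $g$ consists of $\lfloor1/\rho\rfloor$ independent standard Gaussians, so $\tau\to0$ as $\rho\to0$. The case $m\asymp\ell^{1/3}$ is treated in Appendix C.

**Fluctuations.** Let $\hat w$ attain $M_k$. Replacing example $\mu$ by an independent copy raises $M_k$ by at most $f'_\mu(\hat w)-f_\mu(\hat w)$. The one-sided Efron–Stein inequality [15, Theorem 3.1] gives
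$$\mathrm{Var}\,M_k\le2p\sqrt\rho+2\,\mathbb E\max_{\mathcal S_k}\sum_\mu f_\mu^2 .$$
The last expectation is at most $\ln\sum_{w\in\mathcal S_k}\mathbb E\exp\sum_\mu f_\mu(w)^2\le k\ell+(e-1)p\sqrt\rho$.

Since $k\ell=p\sqrt\rho\,\zeta^2$ and $\zeta\le1$, we obtain $\mathrm{Var}\,M_k\le C(N\Gamma)^2/(k\ell)$. By Chebyshev's inequality, $M_k\le\mathbb EM_k+N\Gamma\omega$ except with probability $C/\ln(k\ell)\to0$. Together with (B2), this proves the proposition. ∎

## Appendix C. The Gaussian maximum in a block

Let $\frac12\ell^{1/3}\le m\le2\ell^{1/3}$ and $\rho\to0$. We show that $\tau=o(1/\ell)$.

The number $Q=\binom nm$ of subsets satisfies $m\ell-O(\ln m)\le\ln Q\le m\ell$. Put $z^2=2(m\ell-\sqrt m)$, so that $z=\sqrt{2m\ell}\,[1-o(1/\ell)]$. Then $QH(z)\ge e^{\sqrt m/2}$ for small $\rho$.

For standard Gaussian variables with non-negative correlations, the normal comparison inequality [18, Theorem 2.1] gives
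$$\Pr(\max g\le z)\le[1-H(z)]^Q+\frac14\sum e^{-z^2/(1+\chi)},$$
where the sum is over distinct pairs with correlation $\chi>0$.

Fix $q=j/m$ with $1\le j\le m-1$. The fraction of pairs with this overlap is at most $\binom mj(m/n)^j\le e^{Cm-qm\ell}$. Since $q=2\chi-\chi^2$, these pairs contribute at most
$$\exp\Big[Cm+m\ell\Big(2-q-\frac2{1+\chi}\Big)\Big]=\exp\Big[Cm-m\ell\,\frac{\chi^2(1-\chi)}{1+\chi}\Big].$$
We have $\chi\ge1/(2m)$ and $1-\chi\ge m^{-1/2}$, so the last fraction is at least $1/(12m^2)$. Hence
$$\pi_0\equiv\Pr(\max g\le z)\le\exp(-e^{\sqrt m/2})+m\,e^{Cm-\ell/(12m)}=o(\ell^{-2}).$$
On the event $\max g\le z$, bound the maximum below by a single $g(B)$. The Cauchy–Schwarz inequality then gives $\mathbb E\max g\ge z(1-\pi_0)-\sqrt{\pi_0}$, which proves the claim. ∎

## Appendix D. Inputs on the sphere

Appendices A and B use only the independence of the examples and the rotation invariance of the inputs. For inputs uniform on the sphere of radius $\sqrt N$, they therefore hold with $\Delta$ replaced by $\Delta_N$. This function is given by (1) with the radial density $\frac{N-2}N\xi(1-\xi^2/N)^{(N-4)/2}$ on $[0,\sqrt N]$.

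For $\xi\le N^{1/8}$, the ratio of this density to $\xi e^{-\xi^2/2}$ is $1+O(N^{-1/2})$. Beyond that point, both densities have mass at most $e^{-N^{1/4}/4}$. Hence, uniformly in $\rho$,
$$\Delta_N=[1+O(N^{-1/2})]\,\Delta+O(e^{-N^{1/4}/4}).$$

Part 1 of Theorem 1 uses only $\Delta_N\ge0$ and convergence at a fixed $\rho$. Everywhere else in §§4–5, we have $\Delta(\rho)\ge N^{-C}$ for $\rho\ge1/N$. The relative error is then $O(N^{-1/2})=o(1/\ell)$, and the proofs are unchanged.
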